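# The Efficiency of Point Counters in Quantum Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well $N$ delta function counters, with freely chosen positions and strengths, can detect an arriving Schrödinger particle. For a Gaussian packet the least probability of a miss is $N^{-3}$, up to a power of $\log N$. For a class of packets with few slow particles we find its exact order. Keeping the miss probability below $\varepsilon$ on a wide band of momenta takes $\varepsilon^{-1/3}$ counters per octave, up to a power of $\log(1/\varepsilon)$.

*Natura non facit saltus.* (Linnaeus)

## 1 Introduction

We put the question to Galileo's Simplicio (SP), Sagredo (SG) and Salviati (SV), as Blanchard and Jadczyk did with theirs in [1].

**SP:** According to [1], a delta counter catches a fast particle at best half of the time, but two counters can come as close to certainty as we like. What is left to ask?

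**SG:** You may start the particle between two strong counters. You may also catch one chosen momentum, with a very strong counter as a mirror a quarter wavelength behind a matched one. But a particle whose arrival we want to time comes from outside, and it has a spread of momenta.

**SP:** Then I shall take a better absorber. Despite Allcock's doubts [2], there are complex potentials that absorb perfectly at one momentum [3]. Palao, Muga and Sala did the same for any finite set of momenta and optimized broad bands numerically [4]. There are also absorbing boundaries [5, 6]. And Druskin, Güttel and Knizhnerman have absorbing layers that converge exponentially in the number of grid points, at the optimal rate [7].

**SV:** Those constructions use real potentials, walls or complex grid steps. A counter can only absorb. I ask what $N$ counters can do, and I know of no earlier answer.

**SG:** Does Rozanov's bound [8] not settle it?

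**SV:** That bound concerns thickness, and I allow you any thickness. Here is a rough picture of the real obstacle. A slow wave is absorbed only by a long and gentle ramp. A fast wave has to cross the same ramp, notices that it consists of separate points, and is partly reflected. The best compromise leaves a loss of about $N^{-3}$.

**SP:** For the arrays you have tried, perhaps. With a clever irregular array I could make the reflections cancel.

**SV:** You could not, and that is the main thing to be proved.

## 2 Efficiency of a Detector

We use the postulates of [1], with $\hbar=1$ and particle mass $1/2$. An *array* consists of counters at points $x_1<\dots<x_N$ with strengths $w_j>0$. Its coupling operator is $\Lambda=2\sum_j w_j\delta(x-x_j)$. Until a counter clicks, the evolution is generated by

$$H=-\frac{d^2}{dx^2}-i\sum_j w_j\,\delta(x-x_j).$$

For $k>0$, let $\psi_k$ solve $H\psi_k=k^2\psi_k$, with $\psi_k=e^{ikx}+r(k)e^{-ikx}$ to the left of the array and $\psi_k=t(k)e^{ikx}$ to its right. The *miss probability* is

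$$M(k)=|r(k)|^2+|t(k)|^2=1-\frac1k\sum_j w_j|\psi_k(x_j)|^2 ,$$

where the second equality is the balance of flux. Multiplying $k$ and all $w_j$ by a common factor, and dividing all $x_j$ by it, leaves $M$ unchanged.

We recall why $M$ governs wave packets. Let the initial state $\psi_0$ have compact support to the left of the array. The probability of a click is $P(\infty)=2\sum_j w_j\int_0^\infty|\psi(x_j,\tau)|^2d\tau$. At energy $k^2$, the Laplace transform of $\psi(x_j,\cdot)$ has modulus $\sqrt{2\pi}\,|\hat\psi_0(k)\psi_k(x_j)|/(2|k|)$.

In Parseval's formula the positive energies therefore contribute $\int_0^\infty|\hat\psi_0|^2(1-M)\,dk$. The negative energies acquire a factor $e^{-2|k|L}$ when the packet is moved a distance $L$ to the left, so they drop out for a distant source. The limiting formula extends to all states by continuity.

Put $f=|\hat\psi_0|^2$ on $k>0$. The least probability that the particle moves towards the detector and is missed is

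$$Q_N(f)=\inf\int_0^\infty f(k)M(k)\,dk ,$$

where the infimum runs over all arrays of at most $N$ counters.

Below, $c$ and $C$ are positive constants that may change from line to line. They are absolute unless a dependence is indicated. We write $A\asymp B$ for $cB\le A\le CB$.

### 2.1 First Theorem – the Packet

**Theorem 1.** *Suppose that $f(k)\asymp k^{a-1}$ as $k\to0$, and let $N\ge2$. The constants in (a) and (b) depend on $f$.*

*(a) If $0<a\le3$ and $\int k^bf\,dk<\infty$ for some $b>0$, then*

$$cN^{-3}\le Q_N(f)\le CN^{-3}\log^7N .$$

*(b) If $a\ge3$ and $f$ has bounded support, then $Q_N(f)\asymp N^{-a}$.*

*Moreover, with absolute constants and for every $K>0$,*

$$\inf\int_0^K k^2M(k)\,dk\;\asymp\;(K/N)^3. \tag{1}$$

Every Gaussian packet falls under (a), with $a=1$, whatever its width and mean velocity.

### 2.2 Second Theorem – the Band

Let $\mathcal N(\varepsilon,B)$ be the least number of counters with which one can have $M(k)\le\varepsilon$ for all $k\in[1,B]$. Put $\ell=\log(1/\varepsilon)$.

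**Theorem 2.** *Let $B\ge2$, and let $\varepsilon$ be smaller than a suitable absolute constant.*

*(a) If $B\le\varepsilon^{-1/3}$, then for every $\gamma\in(0,1)$*

$$\max\{cB,\ \pi^{-2}\ell\log B\}\le\mathcal N(\varepsilon,B)\le C_\gamma B\,\ell^{1/\gamma}.$$

*(b) If $B\ge\varepsilon^{-1/3}$, then*

$$c\,\varepsilon^{-1/3}\log(2B\varepsilon^{1/3})\le\mathcal N(\varepsilon,B)\le C\varepsilon^{-1/3}\ell^{4/3}\log B .$$

In both regimes the two bounds differ by at most a fixed power of $\ell$, uniformly in $B$.

### 2.3 Third Theorem – the Sum Rule

**Theorem 3.** *Every array of $N$ counters satisfies*

$$\int_0^\infty\log\frac1{M(k)}\,\frac{dk}k\le\pi^2N .$$

Apply Jensen's inequality on a set of positive measure on which $f$ is bounded below and $k$ stays away from $0$ and $\infty$. This gives $Q_N(f)\ge c_fe^{-C_fN}$ for every $f\neq0$. Thus, for a given incoming packet, no fixed number of counters can bring the miss probability arbitrarily close to zero.

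### 2.4 Justification of the theorems

Theorem 3 is proved in Section 3.3. The other two theorems follow from it and from three propositions, which are also proved in Section 3.

Add up the strengths of an array from left to right. Let $n(\sigma)$ be the number of counters that contribute to the part of this sum lying between $\sigma$ and $2\sigma$.

**Proposition A.** *If $K\ge32\sigma>0$ and $\int_\sigma^Kk^2M\,dk\le\sigma^3$, then $n(\sigma)\ge cK/\sigma$.*

**Proposition B.** *For $\gamma\in(0,1)$, $K>0$ and $N\ge1$, there is an array of $N$ equally spaced counters with*

$$M(k)\le C_\gamma\exp\big(-c_\gamma(Nk/K)^\gamma\big),\qquad 0<k\le K .$$

**Proposition C.** *For every sufficiently large integer $n$ and every $B\ge1$, there is an array of $\lceil n\log(nB)\rceil$ counters with $M\le Cn^{-3}\log^4n$ on $[1,B]$.*

*Proof of Theorem 1.* Put $a'=\max(a,3)$. Given an array and $K>0$, define $\sigma$ by $\sigma^{a'}=\int_0^Kk^{a'-1}M\,dk$. It is positive, since $t\ne0$ by (4) below.

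If $\sigma\le K/32$, then $\int_\sigma^Kk^2M\,dk\le\sigma^3$, and Proposition A gives $\sigma\ge cK/N$. If $\sigma>K/32$, this inequality is trivial. Taking $a'=3$ gives the lower bound in (1). Choosing $K$ so that $f\ge ck^{a'-1}$ on $(0,K]$ gives the lower bounds in (a) and (b).

The upper bounds in (1) and (b) follow by integrating Proposition B. In case (a), the momenta outside $[N^{-3/a},N^{3/b}]$ have total probability $O(N^{-3})$. Cover this interval by a rescaled array from Proposition C, with $n=\lfloor cN/\log N\rfloor$. ∎

*Proof of Theorem 2.* In (a), the bound $cB$ is Proposition A with $\sigma=1$ and $K=B$; it is trivial if $B<32$. The other lower bound follows from Theorem 3. The upper bound is Proposition B with $K=B$.

In (b), apply Proposition A with $K=\sigma\varepsilon^{-1/3}$ to each $\sigma=1,2,4,\dots$ not exceeding $B\varepsilon^{1/3}$. Each of these portions of the array involves at least $c\varepsilon^{-1/3}$ counters. Consecutive portions share at most one counter, so summing gives the lower bound. The upper bound is Proposition C with $n\asymp\varepsilon^{-1/3}\ell^{4/3}$. ∎

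## 3 Arrays of Counters

### 3.1 One elementary counter

Just to the left of $x_j$, the stationary solution is a multiple of $e^{ik(x-x_j)}+\rho_je^{-ik(x-x_j)}$. Put

$$u_j=\frac{w_j}{2k},\qquad\theta_j=2k(x_{j+1}-x_j),\qquad z_j=e^{i\theta_j}\rho_{j+1},\qquad z_N=0 .$$

The solution is continuous at $x_j$, and its derivative jumps by $-iw_j\psi(x_j)$. Hence

$$\rho_j=T_{u_j}(z_j),\qquad T_u(z)=z-\frac{u(1+z)^2}{1+u(1+z)},\qquad t=\prod_j\frac1{1+u_j(1+z_j)} . \tag{2}$$

For a single counter, $M=(1+u^2)/(1+u)^2\ge1/2$, which is the barrier found in [1].

The map $T_u$ simply adds $u$ to $1/(1+z)$. This has two consequences.

* We have $T_uT_{u'}=T_{u+u'}$, so a counter may be split into two counters at the same point.
* The unit disc corresponds to $\operatorname{Re}\,(1+z)^{-1}\ge1/2$, so $T_u$ preserves it when $\operatorname{Re}u\ge0$. Therefore each $\rho_j$ is holomorphic and bounded by $1$ in the quadrant $\mathcal Q=\{\operatorname{Re}k\ge0,\ \operatorname{Im}k\ge0,\ k\ne0\}$.

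For $u\ge0$, $|z|\le1$ and $|z'|\le1/2$, we have $|1+u(1+z)|\ge1$ and $|1+u(1+z')|\ge1+u/2$. Direct computation then gives

$$|T_uz-z|\le4u,\qquad|T_uz-z+u|\le u(2u+3|z|),\qquad|T_uz-T_uz'|\le\frac{|z-z'|}{1+u/2}. \tag{3}$$

With $S=\sum_jw_j$, formula (2) also gives, for $k>0$,

$$e^{-S/k}\le|t|\le(1+u_N)^{-1}. \tag{4}$$

### 3.2 Composite detector

Cut the array into a front part and a back part. Let $R$ be the reflection amplitude of the back part alone, and put $U=\sum_{\rm front}u_j$. Restore the front counters one by one, using (3). Every intermediate amplitude lies within $4U$ of both $r$ and $R$. Thus, for $k>0$,

$$|r-R|\le4U,\qquad\Big|r-R+\sum_{\rm front}u_je^{2ikx_j}\Big|\le U\big(3\min(|r|,|R|)+14U\big). \tag{5}$$

If the back part lies in $x\ge x_0$, then $e^{-2ikx_0}R$ is holomorphic and bounded by $1$ in $\mathcal Q$.

*Proof of Proposition A.* By scaling, take $\sigma=1$. We shall smooth the front of the array at the scale $1/K$ and bound the $L^2$ norm of the result from above and from below.

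*Step 1: the cumulative strength cannot rise abruptly.* The mean of $M$ over $[16,32]$ is at most $2^{-12}$, so $S>2$ by (4). Cut the array where the cumulative strength reaches $2$, splitting a counter if necessary. Call this point $x_0$, and put $\rho=e^{-2ikx_0}R$.

By (5), $|\rho|\le|r|+4/k$, so the mean of $|\rho|$ over $[16,32]$ is less than $1/2$. Now $|\rho|$ is subharmonic and at most $1$ in $\mathcal Q$. The harmonic measure of $\mathcal Q$ at $k_0=e^{i\pi/4}$ has a positive continuous density on $[16,32]$. Hence $|\rho(k_0)|\le1-c$.

Let $\psi$ be the solution for the back part alone at $k=k_0$ that decays at $+\infty$ and has $\psi(x_0)=1$. Then

$$y=\psi'(x_0-)=ik_0\,\frac{1-\rho(k_0)}{1+\rho(k_0)}$$

is bounded by an absolute constant $C_1$. Since $k_0^2=i$, Green's identity reads

$$y=-\int_{x_0}^\infty|\psi'|^2dx+i\int_{x_0}^\infty|\psi|^2dx+i\sum_{\rm back}w_j|\psi(x_j)|^2 .$$

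Put $d=1/(4C_1)$. The real part and the Cauchy–Schwarz inequality give $|\psi|\ge1/2$ on $[x_0,x_0+d]$. The imaginary part then shows that the back counters in this interval have total strength at most $4C_1$.

Translate the array so that $x_0=-d$, and make a new cut at $0$. From now on, "front" and $R$ refer to this new cut. The front has total strength at most $C$, and $|R|\le1$ in $\mathcal Q$. The counters counted by $n(1)$ lie in $x\le-d$.

*Step 2: the spectrum of the front.* Put $F(k)=\sum_{\rm front}w_je^{2ikx_j}$. Then $|F|\le C$ for real $k$. On $[1,K]$, (5) gives

$$F(k)=2kR(k)+E(k),\qquad|E(k)|\le C\big(k|r(k)|+k^{-1}\big).$$

By the hypothesis, $\int_1^K|E|^2dk\le C$.

*Step 3: the upper bound.* Fix a nonzero, real, even function $\phi\in C_c^\infty(-1,1)$ such that

$$\Phi(x)=\int\phi(k)e^{-2ikx}dk\ge0 .$$

A convolution square has this property. Define

$$V(x)=\sum_{\rm front}w_jK\Phi\big(K(x-x_j)\big)=2\operatorname{Re}\int_0^K\phi(k/K)F(k)e^{-2ikx}dk .$$

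Fix a smooth function $\chi$ that is $0$ for $k\le1$ and $1$ for $k\ge2$. Then $V=2\operatorname{Re}(V_1+V_2)$, where

$$V_1(x)=\int_0^K\phi(k/K)\big[(1-\chi)F+\chi E\big]e^{-2ikx}dk,$$

$$V_2(x)=\int_0^K g(k)R(k)e^{-2ikx}dk,\qquad g(k)=2k\chi(k)\phi(k/K).$$

Plancherel's theorem gives $\|V_1\|_{L^2}\le C$.

For $V_2$, note that $\int|g'''|\,dk\le C$ uniformly in $K$. For $x<0$ and $\lambda\ge0$, put

$$I(\lambda)=\int\Big[g(k)+i\lambda g'(k)-\tfrac12\lambda^2g''(k)\Big]R(k+i\lambda)\,e^{-2i(k+i\lambda)x}\,dk .$$

Then $I(0)=V_2(x)$ and $I(\infty)=0$. Differentiate in $\lambda$, use the analyticity of $R$, and integrate by parts in $k$. All terms cancel except the one containing $g'''$, so

$$|I'(\lambda)|\le\tfrac12\lambda^2e^{-2\lambda|x|}\int|g'''|\,dk .$$

Hence $|V_2(x)|\le C|x|^{-3}$ for $x<0$, and

$$\int_{-\infty}^{-d}V^2dx\le C. \tag{6}$$

*Step 4: the lower bound.* The $n(1)$ counters lie in $x\le-d$ and carry partial strengths $w_j'\le w_j$ with $\sum w_j'=1$. Every term of $V$ is nonnegative, so we may drop the cross terms in $V^2$:

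$$\int_{-\infty}^{-d}V^2dx\ \ge\ K\sum_j w_j'^{\,2}\int_{-\infty}^0\Phi^2dx\ \ge\ \frac{cK}{n(1)} .$$

Together with (6), this gives $n(1)\ge cK$. ∎

**Remark.** We may choose $\phi$ so that $\Phi>0$ on $[-2,2]$. Step 4 then works equally well if any cluster of counters of diameter at most $1/K$ is counted as a single counter. So the lower bound in (1) cannot be evaded by giving each counter a fine internal structure.

### 3.3 Composite detector before a wall

*Proof of Theorem 3.* First put a Dirichlet wall at $L>x_N$. Let $\varphi$ be the solution with $\varphi(L)=0$ and $\varphi'(L)=-1$. It is entire and even in $k$. To the left of the array,

$$\varphi=\frac i{2k}\Big[J(k)e^{ik(x-L)}-J(-k)e^{-ik(x-L)}\Big],$$

where $J=-e^{-ik(x-L)}(ik\varphi+\varphi')$ is entire. The reflection amplitude $r_L$ satisfies $|r_L(k)|=|J(-k)/J(k)|\le1$ for $k>0$.

The recursion (2), now started from $z_N=-e^{2ik(L-x_N)}$, gives

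$$J=\prod_j\big(1+u_j(1+z_j)\big)=\prod_j\Big(1+\frac{iw_j}{ik+y_j}\Big),\qquad y_j=\frac{\varphi'(x_j+)}{\varphi(x_j)} .$$

For large $|k|$ in the closed upper half-plane, induction gives $|z_j|\le2$. Thus $J=1+O(1/k)$ there.

In the interior of $\mathcal Q$, Green's identity gives $\operatorname{Im}y_j>0$, so every factor has real part greater than $1$. Hence $|J|\ge1$ on the closure of $\mathcal Q$. Moreover, the branch of $\arg J$ that vanishes at infinity satisfies $|\arg J(0)|\le N\pi/2$.

The zeros $k_\nu$ of $J$ in the open upper half-plane are finite in number, and their arguments $\alpha_\nu$ lie in $(\pi/2,\pi)$. Put

$$J_0=J\prod_\nu\frac{k-\bar k_\nu}{k-k_\nu}.$$

Following the imaginary axis down to $0$, we find $\arg J_0(0)=\arg J(0)+2\sum_\nu(\pi-\alpha_\nu)\ge\arg J(0)$.

Apply Cauchy's theorem to $k^{-1}\log J_0$. Real zeros of $J$ cause only integrable singularities. We obtain

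$$\int_0^\infty\log\frac1{|r_L|^2}\frac{dk}k=2\,\mathrm{p.v.}\!\int_{-\infty}^\infty\log|J_0|\,\frac{dk}k=-2\pi\arg J_0(0)\le\pi^2N. \tag{7}$$

It remains to remove the wall. Let $r'$ be the reflection amplitude of the array for incidence from the right, so that $|r'|^2+|t|^2\le1$. With $\omega=-e^{2ikL}$,

$$r_L=r+\frac{t^2\omega}{1-r'\omega}.$$

For fixed $k$, the mean of $|r_L|^2$ over a period in $L$ is $|r|^2+|t|^4/(1-|r'|^2)\le M$. By Jensen's inequality, the mean of $\log(1/|r_L|^2)$ is at least $\log(1/M)$. Now average (7) over longer and longer intervals of $L$, and apply Fatou's lemma. ∎

### 3.4 Slowly graded detector

Both constructions rest on the following estimate. It holds whatever the array looks like beyond the counter $j_1$.

**Lemma.** *Fix $k>0$ and integers $m\ge1$ and $1\le j_0\le j_1<N$. For $j_0\le j\le j_1$, let $D_j$ be the disc $|\zeta-j|\le400m/\theta_j$. Suppose that $\theta(\zeta)$ and $u(\zeta)$ are holomorphic on the union of these discs, that $\theta(j)=\theta_j$ and $u(j)=u_j$ for these $j$, and that on $D_j$*

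$$\theta_j/2\le|\theta|\le1,\qquad|u|\le\theta_j/200 .$$

*Then, with $\mu_j=\theta_j^{-1}\sup_{D_j}|u|$ and with sums over $j_0\le j\le j_1$,*

$$|\rho_{j_0}|\le48\mu_{j_0}+2^{-m}\sum_j\theta_j+2\exp\Big(-\frac14\sum_ju_j\Big). \tag{8}$$

*Proof.* We build an approximate solution of $e^{i\theta(\zeta)}q(\zeta+1)=T_{-u(\zeta)}q(\zeta)$, which is the recursion (2). Put $G(u,q)=T_{-u}q-q$. For $|u|\le1/200$ and $|q|\le1/4$, we have $|G|\le3|u|$ and $|\partial_qG|\le5|u|$. Define $q_0=0$ and

$$q_{\nu+1}(\zeta)=\frac{G\big(u(\zeta),q_\nu(\zeta)\big)-e^{i\theta(\zeta)}\big[q_\nu(\zeta+1)-q_\nu(\zeta)\big]}{e^{i\theta(\zeta)}-1}.$$

On $D_j$ we have $|e^{i\theta}-1|\ge\theta_j/8$ and $|e^{i\theta}|\le3$. Put $s=200/\theta_j$. We claim that for $0\le\nu\le m$,

$$|q_{\nu+1}-q_\nu|\le24\mu_j2^{-\nu}\quad\text{on}\quad|\zeta-j|\le(m+1-\nu)s. \tag{9}$$

For $\nu=0$ this follows from the bound on $G$. As long as (9) holds, the iterates are bounded by $48\mu_j\le1/4$.

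For the inductive step, let a holomorphic function be bounded by $A$ on a disc. On the disc whose radius is smaller by $s$, Cauchy's estimate bounds its unit difference by $A/(s-1)\le A\theta_j/100$. So each step multiplies the bound in (9) by at most $8(5/200+3/100)<1/2$. This proves the claim.

Put $q=q_m$. The definition of $q_{m+1}$ and (9) give

$$\big|e^{i\theta_j}q(j+1)-T_{-u_j}q(j)\big|=|e^{i\theta_j}-1|\,|q_{m+1}(j)-q_m(j)|\le2^{-m}\theta_j .$$

Since $|T_{-u_j}q(j)|\le1/2$, the last inequality in (3) yields

$$|\rho_j-q(j)|\le\frac{|\rho_{j+1}-q(j+1)|+2^{-m}\theta_j}{1+u_j/2}.$$

Iterate this from $j_1$ down to $j_0$, starting from $|\rho_{j_1+1}-q(j_1+1)|\le2$. Using $1+u_j/2\ge e^{u_j/4}$ and $|q(j_0)|\le48\mu_{j_0}$, we obtain (8). ∎

### 3.5 Example: equally spaced counters

*Proof of Proposition B.* By scaling, take $K=1$. Choose an integer $p\ge1$ with $p/(p+1)\ge\gamma$. In this proof the constants depend on $p$. Set

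$$x_j=\frac j2,\qquad w_j=\frac2{N^2}\Psi\Big(\frac jN\Big)\quad(j<N),\qquad w_N=2e^N,$$

where

$$\Psi(v)=\frac{\exp(-v^{-p})}{(1-v)^{2p+2}} .$$

For $0<k\le1$, put

$$\xi=Nk,\qquad\eta=\xi^{-1/(p+1)},\qquad X=\xi\eta=\eta^{-p}=\xi^{p/(p+1)} .$$

It suffices to prove $M\le Ce^{-cX}$. Since $M\le1$, we may assume that $\xi$ is large. By (4), $|t|\le e^{-N}\le e^{-X}$.

We have $\theta_j=k$ and $u_j/\theta_j=\Psi(j/N)/\xi^2$, and we interpolate by the same formulas. Take

$$j_0=\lceil\eta N\rceil,\qquad j_1=\lfloor(1-8\eta)N\rfloor,\qquad m=\lfloor X/(1600p)\rfloor .$$

In the variable $v=\zeta/N$, the discs $D_j$ have radius at most $\eta/(4p)$. On $D_j$ we therefore have

$$\operatorname{Re}v^{-p}\ge\tfrac23(j/N)^{-p},\qquad|1-v|\ge4\eta .$$

Hence $|\Psi|\le(4\eta)^{-2p-2}\le\xi^2/256$, and the Lemma applies. We bound the three terms of (8).

* Since $\eta N\ge X\ge1$, we have $j_0/N\le2\eta$. Hence $\mu_{j_0}\le Ce^{-cX}$.
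* The second term is at most $2^{-m}\xi\le Ce^{-cX}$.
* At least $7\eta N$ indices satisfy $8\eta\le1-j/N\le16\eta$, and each of them has $u_j\ge c\xi/N$. Hence $\sum u_j\ge cX$.

Thus $|\rho_{j_0}|\le Ce^{-cX}$. The counters with $j<j_0$ have $\sum u_j\le Ce^{-X}$, so (5) gives $|r|\le Ce^{-cX}$. ∎

### 3.6 Example: counters in geometric progression

*Proof of Proposition C.* Put $m=\lceil3\log_2n\rceil$, $\beta=(220m/n)^2$ and $N=\lceil n\log(nB)\rceil$. Set

$$x_j=-\frac{e^{-j/n}}{4(1-e^{-1/n})},\qquad w_j=4\beta e^{j/n}\quad(j<N).$$

By (4), we can take $w_N$ so large that $|t|\le n^{-3}$ on $[1,B]$. For $k$ in this band and $j<N$,

$$\theta_j=\tfrac k2e^{-j/n},\qquad u_j=\beta/\theta_j .$$

We use the same formulas for complex indices.

*The dense part.* Let $j_0\ge1$ be the first index with $\theta_j\le1/2$, and let $j_1$ be the last index with $\theta_j\ge20\sqrt\beta$. Then $\theta_{j_0}\ge1/4$. For large $n$ we have $j_0+n\le j_1<N$.

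The discs $D_j$ have radius at most $n/11$. On them, $|\theta|$ and $|u|$ stay within a factor $2$ of their central values. In particular $|u|\le2\beta/\theta_j\le\theta_j/200$, so the Lemma applies.

We have $\mu_{j_0}\le C\beta$ and $\sum\theta_j\le n$. The last $n$ indices alone give $\sum u_j\ge n\sqrt\beta/(20e)\ge4m$. Hence

$$|\rho_{j_0}|\le C\beta+n^{-2}+2e^{-m}\le C\beta .$$

*The sparse part.* The counters with $j<j_0$ have $U=\sum u_j\le C\beta n$. To estimate their reflection we use van der Corput's inequality [9, Theorem 5.9]. It states that if $h$ is real and $|h''|\asymp\lambda$ on an interval of length at most $n$, then the sum over the integers in that interval satisfies

$$\Big|\sum_je^{ih(j)}\Big|\le C\big(n\lambda^{1/2}+\lambda^{-1/2}\big).$$

Divide the indices $j<j_0$ into blocks $e^l<2\theta_j\le e^{l+1}$, for $l=0,1,\dots$. Each block has length at most $n$. On the $l$-th block, the phase $h(j)=2kx_j$ has $|h''|\asymp e^l/n$. So every partial sum of $e^{2ikx_j}$ over that block is at most $C(ne^l)^{1/2}$ in modulus.

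The weights $u_j$ are monotone and at most $2\beta e^{-l}$ on the block. Summation by parts gives

$$\Big|\sum_{j<j_0}u_je^{2ikx_j}\Big|\le C\beta\sqrt n\sum_{l\ge0}e^{-l/2}\le C\beta\sqrt n .$$

Now apply (5), with $|R|=|\rho_{j_0}|$. Since $\beta n^{3/2}\to0$,

$$|r|\le C\big(\beta+\beta\sqrt n+\beta^2n^2\big)\le C\beta\sqrt n .$$

Therefore $M\le C\beta^2n\le Cn^{-3}\log^4n$. ∎

## 4 Concluding Remarks

The analysis of one counter in [1] is here extended to any number of counters, with lower bounds that hold for every choice of positions and strengths. The answer differs from that for general absorbing layers. The complex grids of [7] reach accuracy $\varepsilon$ on a band of ratio $B$ with about $\log B\,\log(1/\varepsilon)$ points. Counters need a power of $1/\varepsilon$ as soon as $B$ is itself a power of $1/\varepsilon$. The reason appears in Step 4: their strengths are all positive, so their contributions to $V$ cannot cancel.

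Several ingredients are old.

* Stacks of graded absorbing sheets are known in electromagnetism as Jaumann absorbers.
* Smooth ramps are the adiabatic absorbers of [10].
* The array of Section 3.6 samples an inverse square profile. Absorbing potentials with this singularity were used by Manolopoulos [11].
* The iteration in the Lemma adapts Neishtadt's method for exponentially accurate averaging [12].
* Step 3 uses the standard device of almost analytic extension, and Step 4 is a positive kernel argument of Fejér type.
* Theorem 3 follows the pattern of Rozanov's sum rule [8] and of the trace formulas for complex potentials [13]. Its particular feature is that only the number of counters enters.

To our knowledge, Proposition A and the rates in Theorems 1 and 2 are new.

Some questions remain open. The orders in (1) and in Theorem 1(b) are exact. In Theorem 1(a) and Theorem 2 we have determined the powers, but not the logarithmic factors. We have also optimized only the probability of a click. Efficient arrays are long, and it would be worth knowing how precisely they can tell its time.
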